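\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Rational surfaces of degree 11]{The Hilbert scheme of smooth rational surfaces of degree 11 and sectional genus 11 in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of smooth rational surfaces of degree 11 and sectional genus 11 in $\PP^4$. The Hilbert function left open by v.\,Bothmer and Ranestad does not occur. The Hilbert scheme of these surfaces is smooth and has exactly four components. For the family lying on quartics we give necessary and sufficient conditions on the twenty points that are blown up. We also show that 10 and 11 are the only sectional genera of smooth rational surfaces of degree 11.
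\end{abstract}

\maketitle

\section{Introduction}

Smooth rational surfaces in $\PP^4$ form finitely many families \cite{EP}, so one may hope to list their Hilbert polynomials, their Hilbert functions and finally the families themselves. This has been achieved up to degree 10. In degree 11 there are examples of sectional genus 10, due to Schreyer \cite{Sch}, and four known families of sectional genus 11. The latter are blowups of the plane in twenty points. Recording the degree and the multiplicities of the embedding linear system, they are
\begin{equation}\label{eTable}
\begin{array}{c|l|c}
\text{family}&\text{linear system}&\text{dimension}\\ \hline
\sH_5&(9;\,3,2^{14},1^5)&41\\
\sH_6&(10;\,4,3^3,2^{10},1^6)&41\\
\sH_7&(11;\,5,3^6,2^6,1^7)&41\\
\sH_9&(13;\,5,4^7,2^3,1^9)&42
\end{array}
\end{equation}
The last three are found in work of Decker, Ein and Schreyer \cite{DES} and of Popescu \cite{Po}. The first was discovered by v.\,Bothmer, Erdenberger and Ludwig \cite{BEL}.

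The closest earlier result is that of v.\,Bothmer and Ranestad \cite{BR}. They proved that in sectional genus 11 the Hilbert function takes, for $n=1,\dots,5$, one of the three lists of values
\[
(5,15,35,70,116),\qquad(5,15,35,69,116),\qquad(5,15,35,69,115).
\]
Popescu had classified the surfaces with the first function, and \cite{BR} shows that those with the second form one irreducible family. Two questions were left open there. Does a smooth surface have the third function? And which positions of the twenty points give the surfaces of $\sH_5$?

We answer both. Our starting point is taken from \cite{BR}: the surface contains a plane quintic, and the Tate resolution of its ideal sheaf detects this curve and the multisecant lines. The new ingredient is an application of the Hodge index theorem, on a blowdown of the surface, to the pencil $|D|$ residual to the quintic. It improves the bound $D^2\le2$ of \cite{BR} to $D^2\le1$. This also shortens the analysis of the Tate resolution, so we give that analysis in full.

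Sections \ref{sPrelim} and \ref{sPlanes} collect facts on linear sections. In Section \ref{sGenus} we show that a smooth rational surface of degree 11 has sectional genus 10 or 11 (Theorem \ref{tGenus}). This overlaps with Popescu's genus by genus study of degree 11 in \cite{Po}; the step for which we know no earlier reference is the exclusion of genus 9. In Section \ref{sEleven} we prove that the third Hilbert function does not occur (Theorem \ref{tHilb}). In Section \ref{sDim} we show that the Hilbert scheme is smooth and is the disjoint union of the four families \eqref{eTable} (Theorem \ref{tScheme}). Section \ref{sPoints} characterizes the sets of twenty distinct points for which $(9;3,2^{14},1^5)$ embeds the blowup in $\PP^4$ (Theorem \ref{tPoints}). There we split the hyperplane class along a plane curve, an idea we take from Catanese and Hulek \cite{CH}.

We do not classify the surfaces of sectional genus 10. No new computer calculations are used. We do quote the existence of the examples above, and one tangent space computation from \cite{BEL}.

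\section{Preliminaries}\label{sPrelim}

\begin{notation}
We work over $\CC$. Until Section \ref{sPoints}, $S\subset\PP^4$ is a smooth rational surface of degree 11, with ideal sheaf $\sI$, hyperplane class $H$, canonical class $K$ and sectional genus $\pi$. We write $W$ for the space of linear forms and $V=W^*$. A linear subspace of $\PP^4$ is identified with the corresponding subspace of $V$, and with its Pl\"ucker vector. We put $T_n=H^1(\sO_S(n))=H^2(\sI(n))$ and $t_n=\dim T_n$.
\end{notation}

Adjunction and the double point formula
\begin{equation}\label{eDouble}
d^2-10d-5HK-2K^2+12\chi(\sO_S)=0
\end{equation}
give $HK=2\pi-13$ and $K^2=44-5\pi$. By Severi's theorem $S$ is linearly normal. A nondegenerate smooth surface in $\PP^4$ of degree at least 9 that is not of general type lies on no cubic (\cite{Ko}, see \cite[Proposition 2]{El}). So Riemann--Roch gives
\begin{equation}\label{eT}
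t_1=\pi-8,\qquad t_2=2\pi-21+h^1(\sI(2)),\qquad t_3=3\pi-35+h^1(\sI(3)).
\end{equation}
Moreover $H^3(\sI(n))=0$ for $n\ge0$.

Let $\sigma\subset\PP^4$ be a linear subspace with space of equations $U\subset W$. By \cite[Theorem 4.1]{EFS} and \cite[Theorem 1.2]{ES}, the Tate resolution of $\sI$ yields a complex with terms
\begin{equation}\label{eF}
F^e=\bigoplus_{j-i=e}H^j(\sI(n-i))\otimes{\textstyle\bigwedge^i}U ,
\end{equation}
whose cohomology is the hypercohomology $\HH^e(\sigma,n)$ of $\sI(n)\otimes^{L}\sO_\sigma$. The differentials are contractions with matrices over $\bigwedge V$ that do not depend on $n$ or $\sigma$. These matrices have no constant entries, and their linear parts are the multiplication maps. A form $\eta\in\bigwedge^iV$ vanishes on $\bigwedge^iU$ if and only if $\eta\wedge\sigma=0$. Replacing $U$ by $\Omega^1_{\PP^4}(1)$ gives the Beilinson monad of $\sI(n)$.

The group $\HH^e(\sigma,n)$ vanishes for $e>\dim\sigma$ and equals $H^e(\sI(n)|_\sigma)$ for $e=\dim\sigma$. We call a line a \emph{$k$-secant} if it lies in $S$ or meets $S$ in length at least $k$. Thus a line $\sigma$ with $\HH^1(\sigma,n)\ne0$ is an $(n+2)$-secant.

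\begin{lem}\label{lCubics}
Let $Z\subset\PP^3$ be an integral curve on no quadric. If $\deg Z\ge8$, or if $Z$ is a smooth sextic of genus $g\le1$, then $h^0(\sI_Z(3))\le2$.
\end{lem}

\begin{proof}
A curve of degree at least 8 on two irreducible cubics is their complete intersection or is linked by them to a line. In both cases it lies on no further cubic.

For the sextic, $h^0(\sI_Z(3))=1+g+h^1(\sI_Z(3))$. By \cite[Theorem 3.1]{GLP} the last term vanishes unless $Z$ is rational and meets a line $\lambda$ in length 5, so assume this. The cubics singular along $\lambda$ form a space of dimension 10 and cut a residual series of degree 8 on $Z$. Hence one of them, $X$, contains $Z$, and it is irreducible. After blowing up $\lambda$ it becomes a $\PP^1$-bundle over $\PP^1$ with fibre $f$ and hyperplane class $h$, where $h^2=3$. The curve $Z$ becomes a section of class $h+3f$.

The bundle is $\mathbb F_1$ or $\mathbb F_3$. On $\mathbb F_3$ the curve $Z$ would meet the contracted section in length 3, which is impossible since $Z$ is smooth. Every cubic through $Z$ contains $\lambda$, whose preimage has class $h-f$. So modulo $X$ these cubics inject into $H^0(\mathbb F_1,h-2f)=\CC$.
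\end{proof}

\section{Planes}\label{sPlanes}

\begin{lem}\label{lPlane}
Let $\Pi$ be a plane, let $C$ be the curve part of $S\cap\Pi$, of degree $p\ge0$, and put $D=H-C$.
\begin{enumerate}
\item The hyperplanes through $\Pi$ cut out a pencil in $|D|$ whose general member is integral. Its base scheme $R$ has length $D^2$, and $\sI_{S\cap\Pi,\Pi}\cong\sI_{R,\Pi}(-p)$. Moreover $h^0(\sO_S(C))=1$.
\item If $p\ge2$, then $p_a(D)\ge D^2$ and
$\pi=\binom{p-1}{2}+10-p+p_a(D)-D^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $H$ is not a sum of two moving divisors, since the products of their sections would give a quadric through $S$. Hence $C$ does not move. If the general member of the pencil were not integral, Bertini's theorem and the regularity of $S$ would give $D\sim kF$ with $k\ge2$ and $F$ moving, which is excluded for the same reason. The annihilator of the kernel of $\sO_{S\cap\Pi}\to\sO_C$ defines the scheme residual to $C$ both in $S$ and in $\Pi$. This proves (1).

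If $p\ge2$, linear normality gives $2=h^0(\sO_S(D))\ge\chi(\sO_S(D))=D^2-p_a(D)+2$. Finally $\pi=p_a(C)+p_a(D)+CD-1$ and $CD=11-p-D^2$.
\end{proof}

\begin{prop}\label{pQuintic}
Let $\pi\in\{11,12\}$. Then $H^1(\sI(2))=0$ and $T_n=0$ for $n\ge3$. If $\pi=11$, then $t_2=1$, and the multiplication $T_1\otimes W\to T_2$ identifies $T_1$ with a plane $P\subset V$. This plane meets $S$ in a quintic curve, and $S$ has no other plane curve of degree at least $5$.
\end{prop}

\begin{proof}
By Lemma \ref{lPlane}, plane curves on $S$ have degree at most 5. The plane quintics lie in finitely many divisor classes and do not move, so there are finitely many.

Let $n\ge2$. A functional $\xi\in T_n^*$ defines a map $\mu_\xi\colon T_{n-1}\to V$. If $\sigma$ is a line or a plane, \eqref{eF} shows that $\{\xi:\im\mu_\xi\subset\sigma\}$ is dual to $\HH^2(\sigma,n)$. For a line this group is zero. For a plane meeting $S$ in a curve of degree $p$ it is $H^2(\sO_\sigma(n-p))$. That group vanishes unless $n=2$ and $p=5$, and then it has dimension one.

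Consequently $\mu_\xi$ has rank at least 4 if $n\ge3$ and $\xi\neq0$. For $n=2$ the rank is at least 3, with equality at only finitely many points of $\PP(T_2^*)$. The maps of rank at most 3 have codimension $2(t_1-3)=2\pi-22$ in $\Hom(T_1,V)$. Hence $t_2\le2\pi-21\le3$. By \eqref{eT} the first inequality is an equality and $H^1(\sI(2))=0$. Since $t_2\le3$, we get $T_3=0$, and inductively $T_n=0$ for all $n\ge3$. For $\pi=11$ we have $t_1=3$ and $t_2=1$, and the remaining assertions follow.
\end{proof}

\section{Rational surfaces with $d=11$}\label{sGenus}

The next argument is a borderline case of Reider's method \cite{Re}, in which the discriminant is zero.

\begin{prop}\label{pNine}
$\pi\ne9$.
\end{prop}

\begin{proof}
Suppose $\pi=9$, so that $HK=5$, $K^2=-1$ and $t_1=1$. By Serre duality there is a nonsplit extension
\[
0\to\sO_S(K)\to\sE\to\sO_S(H)\to0 .
\]
It has $H$-slope 8, and $c_1^2-4c_2=(H-K)^2=0$.

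We claim that $\sE$ is $H$-stable. An invertible subsheaf of degree at least 8 maps nontrivially to $\sO_S(H)$, so it is $\sO_S(H-Z)$ with $Z$ effective of degree at most 3. The extension class then lies in the kernel of $H^1(\sO_S(K-H))\to H^1(\sO_S(K-H+Z))$. Hence $Z\ne0$ and $H^0(\omega_Z(-1))\ne0$, that is, $H^1(\sO_Z(1))\ne0$. But a general hyperplane section of $Z$ has length at most 3, so it imposes independent conditions on forms of degree $n\ge2$. Thus $H^1(\sO_Z(n-1))\to H^1(\sO_Z(n))$ is injective for all $n\ge2$, and $H^1(\sO_Z(1))=0$. This proves the claim.

By Donaldson's theorem \cite{Do}, a stable bundle of rank two with $c_1^2=4c_2$ on a projective surface is projectively flat. As $S$ is simply connected, the bundle $\sE^*\otimes\sE$ is trivial. This is impossible, since stable bundles are simple.
\end{proof}

\begin{thm}\label{tGenus}
The sectional genera of the smooth rational surfaces of degree $11$ in $\PP^4$ are exactly $10$ and $11$.
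\end{thm}

\begin{proof}
Both occur \cite{Sch,DES}. By \eqref{eT} we have $\pi\ge8$. The value $\pi=8$ gives $HK=3$ and $K^2=4$, against the Hodge index theorem. Proposition \ref{pNine} excludes $\pi=9$. If $\pi=12$, then $t_3\ge1$ by \eqref{eT}, against Proposition \ref{pQuintic}.

Let $\pi\ge13$. Let $Y$ be a general hyperplane section of $S$ and $\Gamma$ a general plane section of $Y$. A cubic through $Y$ would lift to $S$ because $11>9$ \cite{Ro}, and a conic through $\Gamma$ would lift to $Y$ because $11>5$ \cite{La}. So neither exists. Then $h^0(\sO_Y(3))\ge20$, so $\sO_Y(3)$ is nonspecial by Clifford's theorem, and
\[
h^1(\sI_Y(3))=14-\pi\le1 .
\]
By uniform position \cite{Ha}, $\Gamma$ imposes at least $2\cdot6-1=11$ conditions on quartics, so $\sI_\Gamma$ is 5-regular. By the usual restriction argument, $h^1(\sI_Y(4))\le h^1(\sI_Y(3))$, and from $n=4$ on the numbers $h^1(\sI_Y(n))$ decrease strictly until they vanish. The exact sequences $H^1(\sI_Y(n))\to T_{n-1}\to T_n$ now give
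\[
t_3\le\sum_{n\ge4}h^1(\sI_Y(n))\le1 .
\]
But $t_3\ge4$ by \eqref{eT}.
\end{proof}

\section{Rational surfaces with $d=11$, $\pi=11$}\label{sEleven}

From now on $\pi=11$, so $HK=9$ and $K^2=-11$. By adjunction theory $H+K$ is nef, and $(H+K)^2=18$. Let $C\subset P$ be the plane quintic and $D=H-C$. Lemma \ref{lPlane} gives
\[
HD=6,\qquad p_a(D)=D^2,\qquad KD=D^2-2 .
\]

\begin{prop}\label{pKey}
We have $D^2\le1$, and the general member of $|D|$ is a smooth sextic of genus $D^2$. If $D^2=1$, then $S$ contains at least nine $(-1)$-lines.
\end{prop}

\begin{proof}
Put $\delta=D^2$. The Hodge index theorem gives $11\delta\le36$, so $\delta\le3$. Assume $\delta\ge1$. Then $h^0(\sO_S(K+D))=p_a(D)>0$.

Contract successively $(-1)$-curves on which the image of $D$ has degree zero, until none is left. This gives a morphism $f\colon S\to S'$ with exceptional classes $E_1,\dots,E_r$, and
\[
D=f^*D',\qquad K=f^*K'+\sum E_i,\qquad H=f^*H'-\sum m_iE_i .
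\]
Here $m_i=HE_i\ge1$, since $H$ is ample.

The divisor $K'+D'$ is effective and $D'$ is nef. An irreducible curve $E$ with $(K'+D')E<0$ would therefore have $E^2<0$ and $K'E<0$. It would be a $(-1)$-curve with $D'E=0$, and no such curve is left. So $K'+D'$ is nef, and
\[
0\le(K'+D')^2=(K+D)^2+r=3\delta-15+r .
\]
The Hodge index theorem on $S'$ now gives
\[
36=(H'D')^2\ge\delta\,H'^2\ge\delta(11+r)\ge\delta(26-3\delta).
\]
The right hand side is 40 for $\delta=2$ and 51 for $\delta=3$. Hence $\delta\le1$.

The pencil thus has at most one base point, which is simple, so its general member is smooth. If $\delta=1$, then $r\ge12$ and $\sum m_i\le H(K+D)=15$. So at least nine of the $m_i$ are equal to 1.
\end{proof}

Put $a=h^0(\sI(4))$. By Proposition \ref{pQuintic} and Riemann--Roch, $H^1(\sI(n))=0$ for $n\le2$, $h^1(\sI(3))=2$ and $h^1(\sI(4))=a+1$. The Tate resolution contains maps
\[
T_1\xrightarrow{\ A\ }T_2\oplus H^1(\sI(3))\xrightarrow{\ B\ }H^1(\sI(4)),
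\]
where we suppress the exterior algebra. The matrix $A$ has three rows $(u_i,\omega_i,\omega_i')$ with entries of degrees $(1,2,2)$, and $u_0,u_1,u_2$ is a basis of $P$. Each nonzero functional on $H^1(\sI(4))$ gives a \emph{column} $(q,l,l')^T$ of $B$, with entries of degrees $(2,1,1)$. The relation $AB=0$ reads
\begin{equation}\label{eAB}
u_i\wedge q+\omega_i\wedge l+\omega_i'\wedge l'=0 .
\end{equation}
By \emph{row operations} we mean changes of basis of $H^1(\sI(3))$, rescaling $q$, and adding multiples of $l$ and $l'$ to $q$. The following description of the columns is due to Popescu \cite{Po} and to \cite{BR}.

\begin{lem}\label{lColumn}
Let $(q,l,l')^T$ be a column of $B$.
\begin{enumerate}
\item If $l\wedge l'\ne0$, the line $\langle l,l'\rangle$ is a $5$-secant. If it is disjoint from $P$, it is a $6$-secant.
\item Otherwise $l$ and $l'$ span a point $p$, and $q\wedge p$ is the Pl\"ucker vector of $P$. In this case $D^2=1$ and $p$ is the base point of $|D|$.
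\end{enumerate}
\end{lem}

\begin{proof}
If $\sigma$ is a point or a line, \eqref{eF} identifies $\HH^1(\sigma,4)^*$ with the space of columns such that $l,l'\in\sigma$ and $q\wedge\sigma=0$.

(1) Let $\sigma=l\wedge l'$. If $q\wedge\sigma=0$, then $\sigma$ is a 6-secant. Otherwise choose a complement $\bar V$ of $\sigma$ in $V$. After row operations we may assume $q=v\wedge v'$ with $v,v'\in\bar V$. Compare the components of \eqref{eAB} in $\bigwedge^3\bar V$, $l\wedge\bigwedge^2\bar V$ and $l'\wedge\bigwedge^2\bar V$. They show that, modulo $\sigma$, each $u_i$ lies in $\langle v,v'\rangle$ and each $\omega_i,\omega_i'$ is a multiple of $q$. In particular $P$ and $\sigma$ lie in a hyperplane, so they meet.

By \eqref{eF}, $\HH^1(\sigma,3)^*$ is the kernel of the map
\[
\bar V\oplus\CC^2\to({\textstyle\bigwedge^2}\bar V)^3,\qquad(w,c,c')\mapsto(u_i\wedge w+c\,\omega_i+c'\omega_i')_i \bmod\sigma .
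\]
This map sends the four-dimensional space $\langle v,v'\rangle\oplus\CC^2$ into $\langle q\rangle^3$. So it has a kernel, and $\sigma$ is a 5-secant.

(2) Let $p$ be any point with $l,l'\in\langle p\rangle$. As $\HH^1(p,4)=0$, we have $q\wedge p\ne0$. By \eqref{eAB} this 3-form is annihilated by all $u_i$, so it is the Pl\"ucker vector of $P$, and $p\in P$. In particular $l=l'=0$ is impossible, since every point would then lie in $P$. Each line $\sigma$ with $p\in\sigma\subset P$ satisfies $q\wedge\sigma=0$ and is a 6-secant. As $C$ has degree 5, the point $p$ lies in the residual scheme $R$ of Lemma \ref{lPlane}. We conclude by Proposition \ref{pKey}.
\end{proof}

\begin{prop}\label{pSpan}
The four linear entries of any two columns of $B$, given by independent functionals, are linearly independent.
\end{prop}

\begin{proof}
Let $\Sigma$ be the span of these entries, and suppose that $\Sigma$ is at most a plane. Below we only use columns in the pencil spanned by the two given ones.

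Let $\Gamma$ be the section of $S$ by a hyperplane containing $\Sigma$. It lies on no cubic surface, because $H^0(\sI(3))=H^1(\sI(2))=0$. The group $H^1(\sI_\Gamma(4))$ is the cokernel of the map $H^1(\sI(3))\to H^1(\sI(4))$ given by the equation of the hyperplane, so it has dimension at least 2. Since $\chi(\sI_\Gamma(4))=1$ and $H^2(\sI_\Gamma(4))=0$, we get
\begin{equation}\label{eThree}
h^0(\sI_\Gamma(4))\ge3 .
\end{equation}

Suppose that $\Pi\supset\Sigma$ is a plane swept out by 5-secants, and take the hyperplane general through $\Pi$. Every quartic through $\Gamma$ contains $\Pi$. So the general member of the pencil residual to $\Pi$ lies on three independent cubics and on no quadric. By Lemma \ref{lCubics} and Proposition \ref{pKey}, this member has degree at most 7 and $\Pi\ne P$. We have shown:
\begin{enumerate}
\item[(i)] $\Sigma\not\subset P$;
\item[(ii)] if $\Sigma$ is a plane swept out by 5-secants, it contains a curve $C'\subset S$ of degree at least 4.
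\end{enumerate}

\emph{Case 1: all columns have $l\wedge l'\ne0$.} Then $\Sigma$ is a plane, since otherwise $l\wedge l'$ would be a scalar quadratic form on the pencil and would have a zero. The unique relation between the four entries is a tensor of rank two, so the lines $\langle l,l'\rangle$ are the tangents of a smooth conic. They are 5-secants, and the general one avoids any given finite set. Hence $\Sigma$ contains a curve of degree at least 5 on $S$. So $\Sigma=P$, against (i).

\emph{Case 2: some column has $l\wedge l'=0$.} By Lemma \ref{lColumn}, $D^2=1$, and we may write the two columns as $(q_1,v,v')^T$ and $(q_2,0,p)^T$. Take a row $(p,\omega,\omega')$ of $A$. Equation \eqref{eAB} for the second column gives $\omega'\wedge p=-q_2\wedge p$. Multiplying the equation for the first column by $p$, we find
\[
q_2\wedge p\wedge v'=\pm\,\omega\wedge v\wedge p .
\]
Recall that $q_2\wedge p$ represents $P$. If $v\in\langle p\rangle$, then $v'\in P$, against (i). If $v\notin\langle p\rangle$ but $v'\in\langle v,p\rangle$, then a combination of the two columns spans only the point $v$, and $|D|$ would have two base points. So $\Sigma$ is a plane, swept out by the 5-secants $\langle v,v'+cp\rangle$, $c\in\CC$. Multiplying the displayed equation by $v$ shows that $P$ and $\Sigma$ lie in a hyperplane.

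By (ii) we thus have $C'\le C+D_0$ for some $D_0\in|D|$. Let $Z$ be the greatest common part of $C$ and $C'$. As a subscheme of $P\cap\Sigma$, it is empty or a reduced line. The plane curve $C''=C'-Z$ has no component in common with $C-Z$, so $C''\le D_0$. Therefore
\[
p_a(C'')\le h^0(\sO_S(K+C''))\le h^0(\sO_S(K+D))=1 .
\]
So $C''$ is a cubic, $Z$ is a line, and $K+C''$ is effective. Now $CC''\ge ZC''=3$ gives $DC''\le0$. Hence $(K+C'')D\le-1$, which is absurd because $D$ is nef.
\end{proof}

\begin{thm}\label{tHilb}
Let $S\subset\PP^4$ be a smooth rational surface of degree $11$ and sectional genus $11$. Then $h^0(\sI(4))\le1$ and $H^1(\sI(5))=0$, and $\sI$ is $6$-regular. The Hilbert function of $S$ takes the values
\[
(5,15,35,70,116)\qquad\text{or}\qquad(5,15,35,69,116)
\]
for $n=1,\dots,5$, and equals $\frac{11}2n^2-\frac92n+1$ for $n\ge5$.
\end{thm}

\begin{proof}
If $a\ge2$, the map $H^1(\sI(3))\otimes H^1(\sI(4))^*\to V$ has a kernel for dimension reasons. An element of the kernel involves at most two columns, against Proposition \ref{pSpan}. So $a\le1$.

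A nonzero functional on $H^1(\sI(5))$ gives a map $H^1(\sI(4))\to V$. Its image is not contained in a point $p$, because $\HH^1(p,5)=0$. So $a=1$, and a basis of $H^1(\sI(4))$ is mapped to independent vectors $v_1,v_2$. Since multiplication is commutative, the corresponding columns of $B$ satisfy
\[
l_1\wedge v_1+l_2\wedge v_2=l_1'\wedge v_1+l_2'\wedge v_2=0 .
\]
Then all four linear entries lie in $\langle v_1,v_2\rangle$, again contradicting Proposition \ref{pSpan}. Thus $H^1(\sI(5))=0$. Together with Proposition \ref{pQuintic} this gives the regularity and the Hilbert function.
\end{proof}

If $a=1$, the linear entries of $B$ form a $2\times2$ matrix and span a hyperplane $\Sigma$. The lines spanned by its columns, and those spanned by its rows, are the two rulings of a smooth quadric $Q\subset\Sigma$. The next statement appears in \cite[Section 7]{BR}; we give a different proof.

\begin{prop}\label{pRow}
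If $a=1$, then $P\cap\Sigma$ is a line of the row ruling of $Q$.
\end{prop}

\begin{proof}
Let $\Gamma=S\cap\Sigma$. As before, \eqref{eThree} holds and $\Gamma$ lies on no cubic. Every quartic through $\Gamma$ contains $Q$, by Lemma \ref{lColumn}. If $P\subset\Sigma$, these quartics consist of $P\cup Q$ and a plane that moves in a net. As $\Gamma$ has no embedded points, it would then lie on the cubic $P\cup Q$. So $P\cap\Sigma$ is a line. It follows that the equation of $\Sigma$ maps $T_1$ onto $T_2$, that is, $H^1(\sO_\Gamma(2))=0$.

Suppose that $P\cap\Sigma$ is not in the row ruling. Then the general column line misses $P$ and is a 6-secant. So the curve part $Y$ of $S\cap Q$ has type $(m,n)$ with $m\ge6$. From $H^1(\sO_Y(2))=0$ we get $n\le3$. The scheme $\Gamma'\subset\Gamma$ residual to $Q$ also has $H^1(\sO_{\Gamma'}(2))=0$, so the sequence
\[
0\to\sI_{\Gamma'}(2)\to\sI_\Gamma(4)\to\sI_{\Gamma\cap Q,Q}(4)\to0
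\]
gives
\[
2\ge h^1(\sI_\Gamma(4))\ge h^1(\sO_Q(4-m,4-n))=(m-5)(5-n).
\]
Hence $(m,n)=(6,3)$ and $p_a(Y)=10$. The effective divisor $Z=\Gamma-Y$ has degree 2, so $p_a(Z)\le0$. Adjunction for $Y$ and $Z$ yields $(H+K)Z=Z^2=p_a(Z)$. Since $H+K$ is nef and big, all three numbers vanish, and this contradicts the Hodge index theorem.
\end{proof}

\section{Counting dimensions}\label{sDim}

Let $\sH$ be the open subscheme of the Hilbert scheme of $\PP^4$ that parametrizes smooth surfaces with Hilbert polynomial $\frac{11}2n^2-\frac92n+1$. All of them are rational. Indeed, $K^2=-11$, so nonnegative Kodaira dimension would force at least eleven exceptional classes and $HK\ge11$, whereas $HK=9$. And a ruled surface with $\chi(\sO_S)=1$ is rational.

The Beilinson monad of $\sI(4)$ is
\[
3\,\Omega^3(3)\longrightarrow\Omega^2(2)\oplus2\,\Omega^1(1)\oplus a\,\sO\longrightarrow(a+1)\,\sO .
\]
Its maps are given by $A$ and $B$ and, if $a=1$, by one further column of 3-forms in the first map.

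Let $a=0$, and let $N(B)$ be the space of all rows $(u,\omega,\omega')$ that satisfy \eqref{eAB}. It is the kernel of a map $\CC^{25}\to\bigwedge^3V$, whose image we denote by $\im B$. By Lemma \ref{lColumn}, $B$ lies in one of three orbits under $GL(V)$ and row operations. In a basis $e_0,\dots,e_4$ of $V$ they are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type}&B^T&\dim(\text{orbit})&\text{basis of }\bigwedge^3V/\im B&\dim N(B)\\ \hline
\mathrm{I}&(e_2e_3,\,e_0,\,e_1)&20&\emptyset&15\\
\mathrm{II}&(0,\,e_0,\,e_1)&17&e_2e_3e_4&16\\
\mathrm{III}&(e_1e_2,\,e_0,\,0)&15&e_1e_3e_4,\ e_2e_3e_4&17
\end{array}
\]
The pairs $(A,B)$ with $AB=0$ form vector bundles $\sM_{\rm I},\sM_{\rm II},\sM_{\rm III}$ over these orbits. Their dimensions are $65$, $65$ and $66$.

Let $a=1$. By Propositions \ref{pSpan} and \ref{pRow}, the linear parts of $A$ and $B$ lie in a single orbit under changes of bases. For fixed linear parts, \eqref{eAB} is linear in the 2-forms, and there is no condition on the 3-forms. So these complexes also form a vector bundle $\sM_{\rm IV}$ over an orbit of a connected linear group.

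Each $\sM_i$ is smooth, irreducible and unirational. Let $\sM_i^\circ$ be the open subset of monads of smooth surfaces. The images of the four sets $\sM_i^\circ$ cover $\sH$.

\begin{prop}\label{pFour}
These four images are nonempty and are the connected components of $\sH$. They are the loci $\sH_k$ of surfaces with exactly $k$ $(-1)$-lines, for $k=5,6,7,9$. Type $\rm IV$ gives $\sH_5$ and type $\rm III$ gives $\sH_9$. The general member of $\sH_k$ is embedded as in \eqref{eTable}.
\end{prop}

\begin{proof}
Let $e\in H^2(S,\mathbb Z)$ satisfy $e^2=eK=-1$ and $eH=1$. Since $(K-e)(H+K)=-2$, the class $K-e$ is not effective. So $e$ is effective by Riemann--Roch, and it is a $(-1)$-line. The number of $(-1)$-lines is therefore locally constant on $\sH$.

By \cite{DES,Po,BEL}, each linear system in \eqref{eTable} embeds some blowup of the plane in $\PP^4$. Let $L$ be the class of a line and $E_0,\dots,E_{19}$ the exceptional classes, in the order of the table. For the first three systems $H+3K$, and for the last one $H+4K$, is a nonnegative combination of the nef class $L-E_0$ and the $E_i$. This class is negative on every $(-1)$-line. So the $(-1)$-lines are exactly the $E_i$ of multiplicity one, and their number takes the four values $5,6,7,9$.

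Thus $\sH$ has at least four connected components, and it is covered by four irreducible sets. This proves the first two assertions. The surfaces of \cite{BEL} lie on a quartic \cite{BR}, so they have type IV. Type III has $D^2=1$ by Lemma \ref{lColumn}, hence at least nine $(-1)$-lines by Proposition \ref{pKey}. The last assertion holds because $(-1)$-curves persist under small deformations.
\end{proof}

\begin{prop}\label{pSmooth}
The scheme $\sH$ is smooth. Its components of types $\rm I,II,III,IV$ have dimensions $41,41,42,41$.
\end{prop}

\begin{proof}
First let $a=0$, and let $\sZ$ be the scheme of all pairs $(A,B)$ with $AB=0$. Let $(\dot A,\dot B)$ be a tangent vector to $\sZ$ at a point of $\sM_i^\circ$. We claim that $\dot B$ is tangent to the orbit of $B$. The tangent space of $\sZ$ then has dimension $\dim\sM_i$, so $\sZ$ is smooth at this point.

For type I there is nothing to prove. In the other cases we may subtract a vector tangent to $\sM_i$, and so assume that $\dot B$ is a nonzero element of a fixed complement to the tangent space of the orbit. The rows of $A$ lie in
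\[
N'=\{\rho\in N(B):\rho\dot B\in\im B\},
\]
and $N'$ contains the limit of $N(B+t\dot B)$ as $t\to0$. We check that the two spaces have the same dimension and that $B+t\dot B$ has a different type from $B$. Then $(A,B)$ is a limit of monads of another type, which contradicts Proposition \ref{pFour}.

For type II we may take $\dot B=(\dot q,0,0)^T$ with $\dot q\in\bigwedge^2\langle e_2,e_3,e_4\rangle$. Then $\dim N'=15$ and $B+t\dot B$ has type I.

For type III we have $P=\langle e_0,e_1,e_2\rangle$, and we may take $\dot B=(\tau e_3e_4,0,y)^T$ with $y\in\langle e_1,\dots,e_4\rangle$. The entry $\omega'$ is arbitrary in $N(B)$.
\begin{itemize}
\item If $y\notin P$, then $\omega'\mapsto\omega'\wedge y$ maps onto $\bigwedge^3V/\im B$. So $\dim N'=15$, and $B+t\dot B$ has type I.
\item If $y\in\langle e_1,e_2\rangle$, then $N'$ is defined by $\tau u+cy\in\langle e_0\rangle$, where $c$ is the coefficient of $e_3e_4$ in $\omega'$. As the $u_i$ span $P$, we must have $\tau=0$. Then $y\neq0$, $\dim N'=16$, and $B+t\dot B$ has type II.
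\end{itemize}
This proves the claim.

Each of $\sI,\sI(1),\dots,\sI(4)$ has at most one nonzero cohomology group. So the relative Beilinson monad \cite{ES2} of the universal surface gives local sections of the map from monads to $\sH$. Thus $\sH$ is locally a retract of a smooth scheme, and is smooth. The fibres of $\sM_i^\circ\to\sH$ are orbits of the automorphism group of the terms of the monad. This group has dimension $9+15+1=25$, and the stabilizers are $\operatorname{Aut}(\sI)=\CC^*$. This gives the dimensions $41,41,42$.

Now let $a=1$, and let $\sN$ be the normal bundle of $S$. The Euler and normal sequences give $\chi(\sN)=41$ and $H^2(\sN)=0$. They also identify $H^1(\sN)$ with the cokernel of
\[
H^1(T_S)\to\Hom\bigl(H^0(\sO_S(1)),H^1(\sO_S(1))\bigr).
\]
It is computed in \cite[Section 3]{BEL} that the determinantal locus $h^0(\sO_S(1))\ge5$, in the space of twenty points, has a tangent space of the expected codimension 15 at their example. By openness this remains true for a lift to characteristic zero. For that surface the displayed map is therefore onto, and $H^1(\sN)=0$.

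So the irreducible scheme $\sH_5$ is generically smooth of dimension $41=h^0(\sN)-h^1(\sN)$. It is locally defined by $h^1(\sN)$ equations in a smooth germ of dimension $h^0(\sN)$. Hence it is a local complete intersection, and so it is reduced. The cohomology table is constant on $\sH_5$. The relative Beilinson monad therefore gives local sections of $\sM_{\rm IV}^\circ\to\sH_5$, and we conclude as before.
\end{proof}

Altogether we have proved the following.

\begin{thm}\label{tScheme}
The Hilbert scheme of smooth surfaces in $\PP^4$ with Hilbert polynomial $\frac{11}2n^2-\frac92n+1$ is smooth. It is the disjoint union of four irreducible unirational varieties $\sH_5,\sH_6,\sH_7,\sH_9$, whose dimensions and general members are given by \eqref{eTable}. A surface lies on a quartic if and only if it belongs to $\sH_5$.\qed
\end{thm}

\section{The twenty points}\label{sPoints}

We now let $S$ be the blowup of $\PP^2$ in distinct points $p_0,\dots,p_{19}$, and put
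\[
H=9L-3E_0-2\sum_{i=1}^{14}E_i-\sum_{j=15}^{19}E_j,\qquad D=L-E_0 .
\]
We will use the identity
\begin{equation}\label{eH2K}
H+2K=3D+2E_0+\sum_{j=15}^{19}E_j .
\end{equation}
Consider the following two conditions.
\begin{enumerate}
\item[(a)] On each line through $p_0$, the multiplicities in $H$ of the other points $p_i$ have sum at most 5.
\item[(b)] The system $|H-D|=|8L-2\sum_{i=0}^{14}E_i-\sum_{j=15}^{19}E_j|$ consists of a single curve $C$, and the complete system $|\sO_C(H)|$ embeds $C$ as a plane quintic.
\end{enumerate}

\begin{lem}\label{lQuadric}
Assume {\rm(a)} and {\rm(b)}.
\begin{enumerate}
\item $|H|$ defines a finite morphism $\varphi\colon S\to\PP^4$. It embeds $E_0$. It is an embedding over a neighbourhood of a plane $P$ with $\varphi^{-1}(P)=C$.
\item $|H-E_0|$ consists of a single curve $Y$, which has no component in common with $C$.
\item In the hyperplane corresponding to $Y+E_0$ there is a smooth quadric $Q\supset\varphi(Y)$ whose rulings pull back to $\sO_Y(D)$ and $\sO_Y(C)$. Away from $C$, the schemes $\varphi^{-1}(Q)$ and $Y$ coincide.
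\end{enumerate}
\end{lem}

\begin{proof}
Let $s,t$ be a basis of $H^0(\sO_S(D))$, and let $z$ and $g$ be equations of $C$ and $E_0$. Since $H^1(\sO_S(D))=0$, all sections of $\sO_C(H)$ extend to $S$. So $h^0(\sO_S(H))=5$ and $|H|$ has no base points. The coordinates $x_3=sz$ and $x_4=tz$ define a plane $P$ with scheme-theoretic preimage $C$. The class $H=C+D$ is positive on the components of $C$ by (b), on the components of members of $|D|$ by (a), and hence on all curves. So $\varphi$ is finite, and it is an embedding over a neighbourhood of $P$.

The smooth rational curve $E_0$ has degree 3, so it is not a component of the plane curve $C$. Thus $E_0\cap C$ has length 2 and spans a line $\ell\subset P$. The sheaf $\sO_S(D-E_0)=\sO_S(L-2E_0)$ has no cohomology. Hence $H^0(\sO_S(H-E_0))$ is isomorphic to the space of linear forms on $P$ that vanish on $\ell$. Let $y$ be a generator, with divisor $Y$, and put $x_0=gy$. Counting dimensions, $H^0(\sO_S(H))$ maps onto $H^0(\sO_{E_0}(H))$, so $E_0$ is embedded. This proves (1).

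A common component $Z$ of $Y$ and $C$ would map to $\ell$, so $E_0Z=2$. From $\omega_C=\sO_C(2H)$ we get $KZ=(H+D)Z=1+DZ$; in particular $Z$ is none of the $E_j$. Then \eqref{eH2K} gives $3+2DZ\ge3DZ+4$, which is absurd. This proves (2). We note that $CY=3$, $DY=5$ and $p_a(Y)=8$.

By duality on $C$ and by (b), $h^1(\sO_C(H+D))=h^0(\sO_C(C))=0$. So $h^0(\sO_S(H+D))\le h^0(\sO_S(2D))+6=9$. The multiplication map
\[
H^0(\sO_S(D))\otimes H^0(\sO_S(H))\to H^0(\sO_S(H+D))
\]
has kernel $H^0(\sO_S(C))=\CC$, so it is onto. Let $\lambda\in H^0(\sO_S(L))$ define a line not through $p_0$. Since $L+Y\sim H+D$, we can write
\[
\lambda y=sx_1-tx_2,\qquad x_1,x_2\in H^0(\sO_S(H)).
\]
On $Y$ this gives $x_1=tz'$ and $x_2=sz'$ for some $z'\in H^0(\sO_Y(C))$.

We claim that $x_0,\dots,x_4$ are independent. If not, then after a change of the basis $s,t$ we have $x_1=\alpha x_0+mz$ with $m\in\langle s,t\rangle$. Replacing $\lambda$ by $\lambda-\alpha sg$, we may assume $\alpha=0$. There are two cases.
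\begin{itemize}
\item If $m$ and $t$ are independent, then $mz=tz'$ shows that $z=tz''$ on $Y$. By (2), $z''$ is a regular section of $\sO_Y(C-D)$. But this bundle has degree $-2$.
\item If $m$ is a multiple of $t$, then $t$ divides $\lambda y$. The common part of the divisors of $t$ and $\lambda$ is zero or a single $E_i$ with $i\ge1$. So $Y$ contains a curve of class $D$ or $D-E_i$. By (2) this gives $CY\ge6-2$, whereas $CY=3$.
\end{itemize}
The claim follows.

Thus $Q=\{x_0=x_1x_3-x_2x_4=0\}$ is a smooth quadric surface, and $\varphi|_Y$ is the map to $Q=\PP^1\times\PP^1$ given by $(s:t)$ and $(z:z')$. The equations of $Q$ pull back to $gy$ and $\lambda yz$. As $g$ and $\lambda$ have no common zero, (3) follows.
\end{proof}

\begin{thm}\label{tPoints}
Let $p_0,\dots,p_{19}\in\PP^2$ be distinct points. The system $|H|$ embeds $S$ in $\PP^4$ if and only if {\rm(a)} and {\rm(b)} hold and
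\begin{enumerate}
\item[(c)] $C$ meets every irreducible component of the unique curve
\[
Y\in\Bigl|9L-4E_0-2\sum_{i=1}^{14}E_i-\sum_{j=15}^{19}E_j\Bigr| .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), (b) and (c). Then $\varphi|_Y$ is an embedding outside a finite set. Its image is a curve of type $(5,3)$ on $Q$, of arithmetic genus $8=p_a(Y)$. So $\varphi|_Y$ is an embedding.

Consider a fibre of $\varphi$ over a point of the hyperplane $x_0=0$. It is a subscheme of $C$ if the point lies in $P$, of $Y$ if it lies in $Q\setminus P$, and of $E_0$ otherwise. So it has length at most one. The closed set of points of $\PP^4$ with longer fibres therefore misses a hyperplane, and is finite.

The double point scheme of $\varphi$ lies in the blowup of $S\times S$ along the diagonal. It is the zero scheme of a section of a rank four bundle, whose top Chern number is the left hand side of \eqref{eDouble}, and this is zero \cite[Section 9.3]{Fu}. By what we have shown, the zero scheme is supported on finitely many points and fibres of the exceptional divisor. On such a fibre the bundle is $4\,\sO_{\PP^1}(1)$. Each connected component thus contributes positively \cite[Theorem 12.1]{Fu}. So the double point scheme is empty, and $\varphi$ is an embedding.

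Conversely, assume that $|H|$ embeds $S$ in $\PP^4$. Then (a) holds because $H$ is ample. Let $D'$ be a general curve residual to the plane quintic of Proposition \ref{pQuintic}. By \eqref{eH2K},
\[
3DD'\le(H+2K)D'=2+2D'^2 .
\]
If $D'^2=1$, then $D'$ is elliptic and $DD'\le1$, which is impossible for the ruling $|D|$. So $D'^2=0$ by Proposition \ref{pKey}. Then $DD'=0$ and $D'\sim D$, and (b) follows from Lemma \ref{lPlane}.

By Lemma \ref{lQuadric}, $Y$ is now a curve of type $(5,3)$ on $Q$. A component $Z$ disjoint from $C$ would be a line of the ruling $(z:z')$, with $HZ=DZ=1$. Adjunction on $Q$ shows that $\omega_Y$ has degree $3-2=1$ on $Z$. On $S$ this says $(K+H-E_0)Z=1$, so $KZ=E_0Z$. Then \eqref{eH2K} gives $1+2E_0Z\ge3+2E_0Z$, a contradiction. So (c) holds.
\end{proof}

\begin{rem}
Conditions (a) and (c) exclude degenerate positions, and the essential constraint is (b). It becomes very concrete when $|H-D|$ contains a smooth connected curve $C$, which then has genus 6 and is the only member because $C^2=-1$. Suppose that $C$ is isomorphic to a plane quintic, with line class $h$. Restricting \eqref{eH2K} to $C$ and using $\omega_C=\sO_C(2h)$, we see that $H|_C\sim h$ is equivalent to
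\[
L|_C\sim3h-(E_0+E_{15}+\dots+E_{19})|_C .
\]
In this case (b) therefore says that the octic with double points at $p_0,\dots,p_{14}$ is the image of a plane quintic under a net of cubics through seven of its points. These are the two points over $p_0$ and the five points over $p_{15},\dots,p_{19}$.
\end{rem}

\end{document}
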